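\documentclass{epl}
\title{The Phase Diagram of a Pyrochlore Ferromagnet\\ at Strong Anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pacs{75.10.Hk}{Classical spin models}
\pacs{75.30.Kz}{Magnetic phase boundaries}

\begin{document}
\maketitle

\begin{abstract}
Simulations of the continuous spin ice model, a classical pyrochlore ferromagnet with exchange $J$ and local anisotropy $D$, show an ordering transition and a ``winged'' phase diagram in a field along a cubic axis. We prove that the free energy has a scaling limit as $D/J\rightarrow\infty$ with temperature and field measured in units of $J^2/D$. In zero field the limit freezes completely below $T=\tau_cJ^2/D$, where $1.35<\tau_c<9.49$. For $T\geq20J^2/D$ we obtain the wing exactly:
$H_c=\frac{\sqrt3}{2}\,[\,T\ln(1+e^{-8J^2/3DT})-16J^2/3D\,]$.
On this part of the wing the limiting magnetization is continuous. For $T\leq11.9J^2/D$ the formula fails, because strings of reversed spins bind, so the wing has a singular point between these two temperatures.
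\end{abstract}

\section{Background}

In spin ice, ferromagnetic exchange between Ising moments on a pyrochlore lattice directs two spins into and two spins out of every tetrahedron \cite{Harris}. The number of such states is exponentially large. Champion, Bramwell, Holdsworth and Harris \cite{CBHH} asked what survives of this degeneracy when the anisotropy $D$ is finite. Their simulations showed a canted $q=0$ ferromagnet, reached through a first-order transition for $D/J>5$. In a field along a cubic axis they found first-order lines, or wings, spreading from the zero-field transition. They expanded the ground state energy in $J/D$, but gave no formula for the transition temperature or for the wings.

Parts of this picture have since been clarified. For $D=\infty$ and $T\ll J$, Jaubert {\it et al.} \cite{JCHM} showed that the wing is a continuous Kasteleyn transition. It lies at $H=\frac{\sqrt3}{2}T\ln2$, where a single string of reversed spins costs no free energy. The work closest to ours is that of Chou and Kao \cite{CK}. For quantum spins, they derived second- and third-neighbour Ising couplings of order $J^2/D$ by perturbation theory. They found a first-order transition in zero-field simulations of the resulting model, and left the effect of a field open. Saturation in other extended spin ice models has been studied by simulation \cite{Powell,BB} and by the single-string criterion \cite{Powell}.

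That criterion is correct only if no group of strings has a lower free energy than its members have separately. This cannot be assumed here, since canting makes neighbouring strings attract. We first control the passage from classical Heisenberg spins to an ice model, which is the one implied by the couplings of ref.~\cite{CK}. We then prove that this model has a frozen phase in zero field. Finally, we bound the interaction of arbitrarily many strings, and so prove both where the criterion holds and where it fails.

\section{The Model}

The Hamiltonian for $N$ unit vectors is \cite{CBHH}
\begin{equation}\label{Ham}
{\cal H}=-J\sum_{\langle i,j\rangle}\vec S_i\cdot\vec S_j-D\sum_i(\vec S_i\cdot\vec d_i)^2-H\sum_iS_i^z ,
\end{equation}
with $J,D>0$ and $H\geq0$. On the four sublattices $\sqrt3\,\vec d_i$ equals $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. We set $k_{\rm B}=1$, integrate each spin over solid angle, and write $f$ and $m$ for the free energy and magnetization per spin in the thermodynamic limit. The natural variables are
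\begin{equation}
K=\frac{8J^2}{3DT},\qquad h=\frac{2H}{\sqrt3\,T},\qquad w=e^{-K}.
\end{equation}

The tetrahedra form a diamond lattice, whose bonds carry the spins. An ice state assigns $\sigma_i=\pm1$ to the bonds so that $Q_u=\sum_{i\in u}\sigma_i$ vanishes on every tetrahedron $u$. The vector $\vec e_u=\frac{\sqrt3}{4}\sum_{i\in u}\sigma_i\vec d_i$ is then one of $\pm\hat x,\pm\hat y,\pm\hat z$, and $\sigma_i=\sqrt3\,\vec e_u\cdot\vec d_i$ for $i\in u$. The vectors of adjacent tetrahedra are therefore equal or perpendicular. In the second case we call the bond between them {\it broken}.

Let $n$ count the broken bonds, and let $r$ count the spins reversed relative to the state $\vec e_u\equiv\hat z$. In a box of side $L$ with free boundaries, define
\begin{equation}\label{ice}
Z_L=\sum_{\rm ice\ states}w^ne^{-hr},\qquad p(K,h)=\lim_{L\rightarrow\infty}\frac1N\ln Z_L .
\end{equation}
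We take the edges of the box along $X=[1,1,0]$, $Y=[1,-1,0]$ and $z$. The limit exists by subadditivity, since cutting a box only removes constraints and factors $w\leq1$. The function $p$ is convex, non-negative and non-increasing in both variables.

\medskip\noindent{\bf Result 1.} {\it As $T/J\rightarrow0$, uniformly for bounded $K$ and $h$,}
\begin{equation}\label{limit}
-\frac fT=\frac{D+J/3}{T}+\ln\frac{\pi T}{D}+\frac{4K}{3}+\frac h2+p(K,h)+o(1).
\end{equation}

Note that $J/D=3KT/8J$ also tends to zero. The term $4K/3$ reproduces the canting energy $-32J^2/9D$ of ref.~\cite{CBHH}.

To prove (\ref{limit}), write $\vec S_i=\sigma_i\sqrt{1-s_i^2}\,\vec d_i+\vec s_i$ with $\vec s_i\perp\vec d_i$. For neighbours $\vec d_i\cdot\vec d_j=-1/3$, and $1-\sqrt{1-s^2}\leq s^2$ gives
\[
\Bigl|\vec S_i\cdot\vec S_j+{\textstyle\frac13}\sigma_i\sigma_j-\sigma_j\vec d_j\cdot\vec s_i-\sigma_i\vec d_i\cdot\vec s_j\Bigr|\leq2(s_i^2+s_j^2).
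\]
Also $H|S_i^z-\sigma_id_i^z|\leq2Hs_i\leq Js_i^2+H^2/J$. Each spin has six neighbours, so up to surface terms ${\cal H}$ lies between the two functions
\[
{\cal H}_\pm=-N\Bigl(D+\frac J3\Bigr)+\frac J6\sum_uQ_u^2-H\sum_i\sigma_id_i^z+\sum_i\bigl[(D\pm13J)s_i^2-J\vec g_i\cdot\vec s_i\bigr]\pm\frac{NH^2}{J}.
\]
Here $\vec g_i$ is the component perpendicular to $\vec d_i$ of the sum of $\sigma_j\vec d_j$ over the neighbours of $i$. The last term is $o(NT)$.

In ${\cal H}_\pm$ the $\vec s_i$ are independent, with measure $d^2s/\sqrt{1-s^2}$ on the unit disc. Each has a Gaussian weight with centre $O(J/D)$ and variance $O(T/D)$. Both tend to zero, so each integral equals $(\pi T/D)\exp[3Kg_i^2/32+o(1)]$, uniformly in the $\sigma$'s. There remains the sum
\begin{equation}\label{Ising}
\sum_\sigma\exp\Bigl[-\frac{J}{6T}\sum_uQ_u^2+\frac{3K}{32}\sum_ig_i^2+\frac h2(N-2r)\Bigr].
\end{equation}
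If the two tetrahedra $u,v$ containing $i$ obey the ice rule, then $\vec g_i$ is the transverse part of $\frac4{\sqrt3}(\vec e_u+\vec e_v)$. Hence $g_i^2=\frac{16}3(\frac23+2\vec e_u\cdot\vec e_v)$, and $3Kg_i^2/32$ equals $4K/3$ on an unbroken bond and $K/3$ on a broken one.

Keeping only ice states in (\ref{Ising}) gives the lower bound in (\ref{limit}). For the upper bound, cut the system into boxes of side $\ell$. Sum independently over the two copies of each cut spin and drop its term $g_i^2$, at a cost $O(1/\ell)$ per spin. In one box, the states that violate the ice rule have total weight at most $e^{O(\ell^3)}e^{-2J/3T}$, which vanishes at fixed $\ell$. Letting $T/J\rightarrow0$ and then $\ell\rightarrow\infty$ completes the proof. The convergence in (\ref{ice}) is uniform on bounded sets because $N^{-1}\ln Z_L$ has bounded derivatives.

Since $-f/T$ is convex in $h$, with derivative $\sqrt3\,m/2$, it follows that
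\begin{equation}\label{mag}
m\rightarrow\frac1{\sqrt3}\Bigl(1+2\frac{\partial p}{\partial h}\Bigr)
\end{equation}
wherever the derivative exists. At a kink, the limit points of $m$ lie between the two one-sided values. Define the saturation boundary
\[
h_c(K)=\inf\{h\geq0:\ p(K,h)=0\}.
\]
For $h>h_c$ we have $m\rightarrow1/\sqrt3$. For $h<h_c$, convexity gives $-\partial p/\partial h\geq p/(h_c-h)>0$, so $m$ stays below this value. The curve $h_c(K)$ is convex and non-increasing, and it is the limiting form of the wing.

\section{Spontaneous Magnetization}

The wing meets the zero-field axis at $K_c=\inf\{K:p(K,0)=0\}$, that is, at $T=\tau_cJ^2/D$ with $\tau_c=8/3K_c$.

\medskip\noindent{\bf Result 2.} {\it The constant $\tau_c$ satisfies $1.35<\tau_c<9.49$. For $T<\tau_cJ^2/D$ the limit model is frozen, $p\equiv0$, and $m\rightarrow1/\sqrt3$ for every $h>0$. For $T>\tau_cJ^2/D$ one has $p(K,0)>0$, and the spontaneous magnetization stays bounded away from $1/\sqrt3$.}

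\medskip
Only the bounds on $\tau_c$ remain to be proved. The upper one is obtained in the next section. For the lower one we show that $p(K,0)=0$ when $w\leq0.14$, which gives $K_c<1.967$. The mechanism is the absence of finite excitations, as in the Slater model of a ferroelectric \cite{Nagle}. Here, however, a configuration can contain domains along all three axes. We handle these by building the domain walls step by step, in the spirit of Ruelle's count of contours \cite{Ruelle}.

Fix the states in a surface shell of the box, thick enough to contain every tetrahedron of the box that lies on a hexagon leaving it. This can be done in $e^{O(L^2)}$ ways. Call these tetrahedra {\it known}. A {\it gap} is a run of unknown tetrahedra along a hexagon of the diamond lattice, bounded by known ones. It is {\it open} if its two ends have different $\vec e$. An open gap has $j\leq5$ bonds.

While an open gap exists, choose one by a fixed rule, sum over the states of its tetrahedra, and declare them known. Keep only the factors $w$ on the bonds of the gap. No bond is used twice. The states along the gap are determined by their axes, so the sum is bounded by that of a three-state Potts chain. If the ends have different axes, it is at most
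\begin{equation}
{\textstyle\frac13}\bigl[(1+2w)^j-(1-w)^j\bigr]\leq{\textstyle\frac13}\bigl[1.28^5-0.86^5\bigr]<0.99 .
\end{equation}
If the ends are antiparallel, the term with no broken bond is absent, and the sum is at most $\frac13[(1+2w)^j+2(1-w)^j]-1<0.46$. By induction from the last step, the total weight of all outcomes is at most one.

We claim that when no open gap is left, the whole configuration is determined. Give the sites outside the box arbitrary vectors $\vec e$ and count them as known. Put $\vec\Delta_{uv}=\vec e_v-\vec e_u$ on bonds joining two known tetrahedra, and $\vec\Delta_{uv}=0$ on all other bonds. As no gap is open, $\vec\Delta$ sums to zero around every hexagon. The hexagons are the faces of cages that tile space, so they generate all closed paths, and $\vec\Delta$ is a gradient. The known set is connected, so the potential can be chosen to equal $\vec e$ on it. This potential is constant on each cluster of unknown tetrahedra together with its neighbours. All known neighbours of the cluster therefore have a common state $\vec e$.

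Suppose that some tetrahedron of the cluster is in another state, and take the lowest such tetrahedron along $\vec e$. Its two lower neighbours are in state $\vec e$, so its two lower spins have equal $\sigma$. The ice rule fixes the other two spins and puts it in state $\vec e$, a contradiction. This proves the claim. Thus $Z_L\leq e^{O(L^2)}$ and $p(K,0)=0$.

For comparison, the simulation of ref.~\cite{CK} gave $T_c=0.181$ for $J_2-J_3=0.015$, in units of the nearest-neighbour Ising coupling. On ice states, a broken bond of that model costs $4(J_2-J_3)$. This corresponds to $K_c\approx0.33$ and $\tau_c\approx8.0$, so our upper bound is much the closer of the two.

\section{Magnetic Phase Diagram}

Let
\begin{equation}\label{h1}
h_1(K)=\ln\bigl[w^2(1+w)\bigr].
\end{equation}

\noindent{\bf Result 3.} {\it (a) For $w\geq7/8$, and so for $T\geq20J^2/D$, one has $h_c=h_1$. That is,
\begin{equation}\label{wing}
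H_c=\frac{\sqrt3}{2}\Bigl[T\ln\bigl(1+e^{-8J^2/3DT}\bigr)-\frac{16J^2}{3D}\Bigr].
\end{equation}
The limiting magnetization (\ref{mag}) is continuous at this field.

(b) For $w\leq4/5$, and so for $T\leq11.9J^2/D$, one has $h_c>h_1$.}

\medskip
Since $h_1$ is analytic, $h_c$ must be singular somewhere between these temperatures. For $J^2/D\ll T\ll J$, eqn.~(\ref{wing}) is the line of ref.~\cite{JCHM} lowered by $10J^2/\sqrt3D$.

\medskip\noindent{\it Strings.}
The tetrahedra form square layers normal to $z$. Each has two lower and two upper bonds. The upper bonds lead along $\pm X$ and $\pm Y$ in alternate layers, and we call a line of tetrahedra in that direction a {\it row}. Neighbours in a row share one upper neighbour.

Call a bond occupied if its spin is reversed. By the ice rule, occupied bonds form strings running upwards \cite{JCHM}. A tetrahedron is {\it empty} ($\vec e=\hat z$), {\it full} ($\vec e=-\hat z$, two strings), or {\it single} (one string). A string entering a single tetrahedron has two exits, one giving the axis $x$ and the other the axis $y$.

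Label each bond by its occupation and by the axis of the tetrahedron below it. The labels are $0_z$, $1_z$, $0_a$ and $1_a$, with $a=x$ or $y$. Set $h=h_1$ and $\zeta=e^{-h_1}$, and define
\[
\phi(0_z)=\phi(1_a)=1,\qquad\phi(0_a)=w,\qquad\phi(1_z)=\frac{2w}{1+w}.
\]
Give a tetrahedron a factor $w$ for each broken lower bond and a factor $\zeta$ for each occupied upper bond. Multiply by $\phi$ for each upper bond and divide by $\phi$ for each lower bond. The $\phi$'s cancel in the bulk, so the product reproduces the weight in (\ref{ice}).

Let $W$ be the sum of this weight over the states allowed by the lower labels. For example, with labels $(1_a,0_z)$ the two states have weights $w\cdot\zeta w$ and $w^2\cdot\zeta w$, so $W=1$. The full list follows, with $a\neq b$. The last column gives the ratio of the weights of the two exits, in one order or the other.

\begin{center}
\begin{tabular}{llll}
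\hline
 & lower labels & $W$ & exits\\
\hline
free & none occupied & $1$ & \\
 & $(1_a,0_z)$ & $1$ & $1:w$\\
 & $(1_z,0_z)$ & $1$ & $1:1$\\
contact & $(1_a,0_a)$ & $\zeta(1+w^2)$ & $1:w^2$\\
 & $(1_z,0_a)$ & $\zeta(1+w)^2/2$ & $1:w$\\
 & $(1_a,0_b)$ & $2\zeta w$ & $1:1$\\
collision & $(1_a,1_a)$, $(1_a,1_b)$ & $4/(1+w)^4$ & \\
 & $(1_a,1_z)$ & $2w^2\zeta^2/(1+w)$ & \\
 & $(1_z,1_z)$ & $\zeta^2$ & \\
\hline
\end{tabular}
\end{center}

Now generate a configuration layer by layer, choosing the exits independently with probabilities in these ratios. Once the bonds entering the box are fixed, the partition function is $\langle\prod W\rangle$, the average over this process, up to a factor $e^{O(L^2)}$. The entering bonds can themselves be fixed in $e^{O(L^2)}$ ways. Every contact weight lies between $2\zeta w$ and $\zeta(1+w^2)$.

\medskip\noindent{\it Lower bounds on $h_c$.}
Suppose that a finite group of strings returns to a translate of its labelled initial state after an even number of layers, with total weight greater than one. The $\phi$'s cancel over such a return. Repeating it gives an exponentially growing weight inside a straight tube of fixed width. The box holds of order $L^2$ well separated parallel tubes, so $p>0$. The weight of the return is a finite sum, so the same holds at nearby values of $K$ and $h$.

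An isolated string has $W=1$ at $h_1$. For $h<h_1$ its weight therefore grows by $e^{h_1-h}$ per layer. Its labels form a finite Markov chain, and the number of possible displacements grows only as a power of the number of layers. Some return thus has weight greater than one, and $h_c\geq h_1$ for all $K$.

\medskip\noindent{\it Any number of strings, $w\geq7/8$.}
The relevant entries of the table are largest at $w=7/8$. Contacts have $W\leq1.23$. A collision of strings from two single tetrahedra has $W\leq0.324$, and any collision has $W\leq0.486$. Every exit probability lies between $0.433$ and $0.567$. We replace the $W$'s by these upper bounds.

Condition on the labels entering a layer, and average the product of the $W$'s in the next layer. Above a pair of row neighbours, $W=1$ if either is empty. The average therefore factorizes over runs of consecutive non-empty tetrahedra in the rows.

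Build up a run from left to right. Let $t$ be the fraction of the accumulated weight in which the right upper bond of the last tetrahedron is unoccupied. Initially $t\leq0.567$. According as the left upper bond of the next tetrahedron is unoccupied or occupied, the weight is multiplied by
\[
\alpha=t+1.23(1-t)\geq1\qquad{\rm or}\qquad\beta=1.23\,t+\kappa(1-t)<0.91 ,
\]
where $\kappa$ is the appropriate collision bound.

If the new tetrahedron is full, the factor is $\beta$ and the new $t$ is zero. If it is single, then $\beta<\alpha$ shows that the new $t$ is again at most $0.567$, and the factor is at most $0.567\alpha+0.433\beta$. After a full tetrahedron $t=0$, and this factor is below $0.91$. After a single one $\kappa=0.324$. The factor then increases with $t$, so it is at most
\begin{equation}
0.567^2+2(0.567)(0.433)(1.23)+0.324\,(0.433)^2<0.99 .
\end{equation}

Each pair of non-empty row neighbours thus costs a factor of at least $0.99$ on average. Let $\nu$ be the total number of such pairs. Their number in a layer is fixed by the labels entering it, so we can average one layer at a time, from the top down, to obtain
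\begin{equation}\label{super}
\Bigl\langle0.99^{-\nu}\prod W\Bigr\rangle\leq e^{O(L^2)} .
\end{equation}
The right-hand side accounts for the tetrahedra at the surface. Hence $p(K,h_1)=0$, and $h_c=h_1$.

To prove continuity, we show that for each $\rho>0$ the configurations with $r\geq\rho N$ have weight at most $e^{-cN}$ at $h_1$, for some $c>0$ and all large $L$. This gives $p(K,h_1-\delta)\leq\rho\delta$ for $\delta\leq c$, so that $\partial p/\partial h$ vanishes on both sides of $h_1$.

By (\ref{super}), configurations with $\nu\geq\eta N$ have exponentially small weight for any $\eta>0$. The others have $\prod W\leq1.23^{\eta N}e^{O(L^2)}$. It is therefore enough that the event $\{r\geq\rho N,\ \nu<\eta N\}$ has probability at most $e^{-c'N}$, with $c'>0$ independent of small $\eta$.

Take $\ell^2\geq1/\rho$ and cut the box into cells with a base of $\ell\times\ell$ tetrahedra and a height that is a large fixed multiple of $\ell$. Call a cell loaded if at least two strings enter its base. An unloaded base has at most a fraction $\rho/2$ of its lower bonds occupied. The number of strings per layer changes only through the sides of the box. So, for large $L$, $r\geq\rho N$ implies that at least a fraction $\rho/3$ of the cells are loaded.

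In a loaded cell, prescribe paths that bring two of the strings to neighbouring places in a row. Whatever else happens, each prescribed step is taken with probability at least $0.433$; from a full tetrahedron it is taken with certainty. The cell therefore contributes to $\nu$ with a probability bounded below in terms of $\ell$ alone. Split the cells into a bounded number of classes, within which the prescribed paths cannot overlap. Examining the loaded cells of a class in order of height, the successes dominate those of independent trials. Some class has of order $N$ loaded cells, and the Chernoff bound gives the required estimate. This proves (a).

\medskip\noindent{\it Two strings, $w\leq4/5$.}
The field $h_1$ vanishes at $w_0=0.75487\ldots$, the root of $w^3+w^2=1$. For $w<w_0$ statement (b) is trivial, so take $w_0\leq w\leq4/5$. Consider just two strings at $h=h_1$. Let ${\cal A}$ be the set of labelled states, up to translation, in which they are row neighbours. This set is finite, and $W$ differs from one only immediately after a visit to it.

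In a state of ${\cal A}$ both strings have lower labels $(1_a,0_z)$. Otherwise they would have been in the same row of the previous layer. As the row direction alternates, they could not then be row neighbours now. So they move towards each other with probabilities $q$ and $q'$, each equal to $1/(1+w)$ or $w/(1+w)$. With $k=4/(1+w)^4$, the mean weight $F$ of the next layer satisfies
\[
F\geq(1-q)(1-q')+2\zeta w\,[q(1-q')+q'(1-q)]+k\,qq'.
\]
Multiplied by $(1+w)^2$, the right-hand side takes one of the values
\[
w^2+4\zeta w^2+k,\qquad1+4\zeta w^2+kw^2,\qquad w(1+k)+2\zeta w(1+w^2).
\]
The second and third exceed the first by $(1-w^2)(1-k)$ and by $(1-w)(w-k)+2\zeta w(1-w)^2$. Both differences are positive, since $k<w$. Therefore
\begin{equation}
(1+w)^2(F-1)\geq\frac4{1+w}+\frac4{(1+w)^4}-1-2w .
\end{equation}
The right-hand side decreases with $w$ and exceeds $0.003$ at $w=4/5$. So $F>1$ throughout ${\cal A}$.

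We now use the familiar fact that weak attraction binds in two dimensions, in the following form. Between encounters the strings are independent walks, each repeating its last direction along $X$, and likewise along $Y$, with probability $1/(1+w)$. Sample such a pair of walks whenever these four directions return to given values. Their separation is then a planar random walk with independent increments of zero mean and finite variance. Such a walk is recurrent \cite{CF}, so the strings return to ${\cal A}$ with probability one.

The matrix of weights of excursions from ${\cal A}$ to ${\cal A}$ thus has row sums $F>1$. The row sums remain above one if we keep only excursions shorter than a large fixed length. The truncated matrix has spectral radius greater than one, so some diagonal element of its $j$th power grows exponentially along a sequence of $j$. The duration and displacement after $j$ excursions take only polynomially many values. Some return therefore has weight greater than one, and the tube construction gives $p>0$ in a neighbourhood of $(K,h_1)$. This proves (b).

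At $w=w_0$ it also gives $K_c>-\ln w_0>0.2811$. Hence $\tau_c<9.49$, which completes the proof of Result 2.

\section{Conclusions}

The zero-field transition of continuous spin ice leaves a definite trace in the Ising limit: on the scale $J^2/D$, the boundary of the saturated phase converges to a fixed curve. Its upper part is given exactly by (\ref{wing}). There the attraction caused by canting is outweighed by the entropic repulsion of the strings, and any jump of the magnetization at the boundary must vanish as $D/J\rightarrow\infty$. At lower temperatures strings bind, and the zero-field transition occurs strictly before a single string becomes favourable.

It is natural to expect that the singular point between $11.9J^2/D$ and $20J^2/D$ is tricritical, and that the lower part of the curve is the first-order wing seen in ref.~\cite{CBHH}. We have not proved this, since binding alone does not establish a jump in the magnetization. Nor have we proved that the spontaneous magnetization vanishes above $\tau_cJ^2/D$, and in the frozen phase our argument removes the field after taking $D/J\rightarrow\infty$. The tricritical point reported near $D/J=5$ lies outside the regime treated here. It would be interesting to locate the singular point on the wing by simulations with loop updates, for which (\ref{wing}) provides a test without adjustable parameters.

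\end{document}
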